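\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Reconstructing connectivity from small cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $\ell$, the connectivity of a sufficiently large graph is determined by the multiset of subgraphs obtained by deleting $\ell$ vertices. It suffices for the order of the graph to be polynomial in $\ell$, and to recognise $k$-connectedness for a fixed $k$ one may delete a positive proportion of the vertices. We also give linear thresholds for the matching number and for primality.
\end{abstract}

\section{Statement of theorem}

Reconstruction problems ask how much of a graph can be recovered from its proper induced subgraphs. Let $G$ be a (finite, simple) graph of order $n$ and let $\ell\ge1$. The \emph{$(n-\ell)$-deck} of $G$ is the multiset of isomorphism types of the graphs $G-T$ with $|T|=\ell$, and these graphs are its \emph{cards}. The graph $G$ is \emph{$k$-connected} if $n>k$ and $G-S$ is connected whenever $|S|<k$. The greatest such $k$ is the \emph{connectivity} of $G$, written $\kappa(G)$.

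A cut with at least $\ell$ vertices is easily detected, because what remains after deleting it fits on a card. Smaller cuts are harder to see: for example, no card of a long cycle is $2$-connected, although the cycle is. We show that the deck detects them nonetheless.

\begin{theorem}\label{main}
Let $G$ and $G'$ be graphs of order $n\ge(10k)^9\ell$ with the same $(n-\ell)$-deck. If one of them is $k$-connected then so is the other.
\end{theorem}

For fixed $k$ the linear dependence on $\ell$ cannot be improved. Spinoza and West~\cite{SW} showed that for $t\ge2$ the path $P_{2t}$ and the disjoint union $C_{t+1}+P_{t-1}$ have the same $t$-deck. Adding $k-1$ dominating vertices to both, with $t=\ell-k+1$, gives two graphs of order $n=2\ell-k+1$ with the same $(n-\ell)$-deck, of which only the first is $k$-connected. We do not claim that the dependence on $k$ is of the right order. Section~\ref{sec-background} places Theorem~\ref{main} among earlier results, and Sections~\ref{sec-boundary} and~\ref{sec-balanced} contain its proof.

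\section{Background/consequences}\label{sec-background}

The Reconstruction Conjecture states that every graph of order $n\ge3$ is determined by its $(n-1)$-deck. Kelly~\cite{Kelly} and Manvel~\cite{Manvel} proposed that, for every $\ell$, all sufficiently large graphs are determined by their $(n-\ell)$-decks. Both conjectures are open, and much of the work on the second concerns individual parameters. Its starting point is the following.\footnote{To prove it, note that each set of $t\le n-\ell$ vertices lies in exactly $\binom{n-t}{\ell}$ cards.}

\begin{lemma}[Kelly~\cite{Kelly}]\label{kelly}
The $(n-\ell)$-deck of $G$ determines the number of induced copies in $G$ of every graph with at most $n-\ell$ vertices.
\end{lemma}

Taylor~\cite{Taylor} proved that the degree sequence is determined once $n$ is large compared with $\ell$. Connectedness was treated by Manvel~\cite{Manvel} for $\ell=2$, by Kostochka, Nahvi, West, and Zirlin~\cite{KNWZ} for $\ell=3$, and by Spinoza and West~\cite{SW} for every $\ell$, with a superexponential threshold. That threshold was later made linear:

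\begin{theorem}[Groenland, Johnston, Scott, and Tan~\cite{GJST}]\label{connectedness}
If $n\ge10\ell$ then the $(n-\ell)$-deck determines whether a graph of order $n$ is connected.
\end{theorem}

Apart from the constant, this is the case $k=1$ of Theorem~\ref{main}. The problem of finding such thresholds for other parameters which are reconstructible from the ordinary deck, connectivity and matching number among them, was raised by West and his coauthors; see~\cite{SW} and the survey of Kostochka and West~\cite{KW}. For $\ell=1$, connectivity reduces at once to connectedness.\footnote{If $G$ is connected and has at least two vertices then $\kappa(G)=1+\min_v\kappa(G-v)$.} For larger $\ell$ that reduction fails to distinguish the values $1,\dots,\ell$, and we know of no earlier general result which does so. Theorem~\ref{main} solves the problem for connectivity.

\begin{corollary}\label{kappa}
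If $n\ge10^9\ell^{10}$ then the $(n-\ell)$-deck determines the connectivity of a graph of order $n$.
\end{corollary}

\begin{proof}
Suppose that $G$ and $G'$ have the same deck and that $s=\kappa(G)<\kappa(G')$. Then $G$ is not complete, so it has a disconnected induced subgraph of order $n-s$, while $G'$ has none. Lemma~\ref{kelly} forces $s<\ell$, and this contradicts Theorem~\ref{main} with $k=s+1$.
\end{proof}

The matching number is much easier, and is dealt with in Section~\ref{sec-other}.

\section{Boundary polynomials}\label{sec-boundary}

For a set $X$ of vertices, $N(X)$ denotes the set of vertices outside $X$ which have a neighbour in $X$; we call these the \emph{neighbours} of $X$. A subscript indicates the graph when necessary. In a $k$-connected graph with vertex set $V$, every nonempty $X$ satisfies
\begin{equation}\label{expand}
|N(X)|\ge\min\{k,|V\setminus X|\}.
\end{equation}

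In this section we show (in Theorem~\ref{lopsided}) that the deck detects every cut which splits off noticeably less than half of the graph. As in~\cite{SW} and~\cite{GJST}, we recover the distribution of $|N(X)|$ from its moments. The use of polynomials with a zero of high order at $1$ for this purpose follows~\cite{GJST}, where it rests on work of Borwein and Ingalls~\cite{BI}.

It is convenient to allow other notions of boundary. A \emph{marked set} is a pair $(X,X_0)$ of vertex sets with $X_0\subseteq X$. A \emph{local rule of order $m$} selects, in each graph $G$, some marked sets with $|X|=m$, and assigns to each a \emph{boundary} $\partial(X,X_0)\subseteq V(G)\setminus X$, in such a way that
\begin{itemize}
\item whether $(X,X_0)$ is selected depends only on the isomorphism type of $G[X]$ with $X_0$ distinguished, and
\item whether $v\in\partial(X,X_0)$ depends only on the isomorphism type of $G[X\cup\{v\}]$ with $X_0$ and $v$ distinguished.
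\end{itemize}
The \emph{boundary polynomial} of the rule is $P_G(x)=\sum x^{|\partial(X,X_0)|}$, the sum being over the selected marked sets. Our main example is the \emph{connected rule}, which selects $(X,\emptyset)$ when $G[X]$ is connected and gives it the boundary $N(X)$. We first show that two graphs with the same deck can have different boundary polynomials only if one of these polynomials is very large.

\begin{lemma}\label{large}
Let $G$ and $G'$ be graphs of order $n$ with the same $(n-\ell)$-deck, and suppose that $P_G\ne P_{G'}$ for a local rule of order $m\le n-\ell$. For every $0<\varepsilon\le1$ there is a $y\in[\varepsilon,2\varepsilon]$ such that
\[
P_G(y)+P_{G'}(y)\ge(1+y)^{n-m-\ell}(\varepsilon/4)^\ell .
\]
\end{lemma}

\begin{proof}
The coefficient of $z^j$ in $P_G(1+z)$ counts selected marked sets together with $j$ vertices of their boundary. It is therefore determined by the numbers of induced copies of graphs of order $m+j$. By Lemma~\ref{kelly}, these coefficients agree for $G$ and $G'$ when $j\le n-m-\ell$. Both polynomials have degree at most $n-m$, so
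\[
P_G(x)-P_{G'}(x)=(x-1)^{n-m-\ell+1}r(x),
\]
where $r$ is a nonzero integer polynomial of degree $d<\ell$.

By Chebyshev's theorem, a monic polynomial of degree $d$ has absolute value at least $(\varepsilon/4)^d$ somewhere on every closed interval of length $\varepsilon$. As the leading coefficient of $r$ is a nonzero integer, $|r(-y)|\ge(\varepsilon/4)^\ell$ for some $y\in[\varepsilon,2\varepsilon]$. The lemma follows because $|P_G(-y)-P_{G'}(-y)|\le P_G(y)+P_{G'}(y)$.
\end{proof}

For the connected rule there is an upper bound, given by the usual percolation argument for counting lattice animals; see Grimmett~\cite{Grimmett}.

\begin{lemma}\label{small}
For the connected rule of order $m$, every graph $G$ of order $n$, and every $0<y<1$, we have $P_G(y)\le n(1-y)^{-m}$.
\end{lemma}

\begin{proof}
Delete each vertex independently with probability $y$. A connected set $X$ of $m$ vertices is a component of the remaining graph with probability $(1-y)^my^{|N(X)|}$, and there are never more than $n$ components.
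\end{proof}

These two bounds conflict when $m$ is less than about $n/2$.

\begin{theorem}\label{lopsided}
Let $0<\gamma<1/2$ and $n\ge100\ell\gamma^{-2}\ln(8/\gamma)$. For all $m\le(1/2-\gamma)n$ and all $b$, the $(n-\ell)$-deck of a graph of order $n$ determines the number of connected sets of $m$ vertices with exactly $b$ neighbours.
\end{theorem}

\begin{proof}
Suppose not. Lemmas~\ref{large} and~\ref{small}, with $\varepsilon=\gamma/2$, give a $y\in[\gamma/2,\gamma]$ for which $2n(1-y)^{-m}\ge(1+y)^{n-m-\ell}(\gamma/8)^\ell$. Taking logarithms,
\begin{equation}\label{logs}
\ln(2n)+\ell\ln(8/\gamma)\ge(n-2m-\ell)\ln(1+y)+m\ln(1-y^2).
\end{equation}
The hypothesis implies that $\ell\le\gamma n/2$, so $n-2m-\ell\ge3\gamma n/2$. Since $y<1/2$, we have $\ln(1+y)\ge3y/4$ and $\ln(1-y^2)\ge-4y^2/3$. Writing $u=\gamma^2n$, the right side of~\eqref{logs} is thus at least
\[
\tfrac98\gamma ny-\tfrac23ny^2\ge\tfrac{11}{24}\gamma ny>u/5 .
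\]
However, $\ln(2n)\le\ln u+2\ln(8/\gamma)$, so the left side is at most $\ln u+3u/100$. This is less than $u/5$ because $u\ge100$.
\end{proof}

\section{Graphs without lopsided cuts}\label{sec-balanced}

Theorem~\ref{lopsided} says nothing about cuts which very nearly bisect the graph, and for these we need a different argument. If $G$ has such a cut then so does each of its cards. Our plan is to find a card of $G'$ which has none, by choosing the deleted vertices with care. Two lemmas guide this choice, the first applied in $G$ and the second in $G'$. Both use uncrossing, in the manner of Mader's theory of fragments~\cite{Mader88}.

A \emph{separation} of a graph $H$ is a pair $(L,R)$ with $L\cup R=V(H)$ and no edge between $L\setminus R$ and $R\setminus L$. Its \emph{separator} is $L\cap R$ and its \emph{order} is $|L\cap R|$. We use three standard facts:
\begin{itemize}
\item[(F1)] if $(L,R)$ and $(L',R')$ are separations then so are $(L\cup L',R\cap R')$ and $(L\cap L',R\cup R')$, and the orders of the last two have the same sum as the orders of the first two;
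\item[(F2)] $|N(X\cap Y)|+|N(X\cup Y)|\le|N(X)|+|N(Y)|$ for all vertex sets $X$ and $Y$;
\item[(F3)] every $k$-connected graph of order $p$ has a $k$-connected spanning subgraph with at most $kp$ edges (Mader~\cite{Mader72}; see also Nagamochi and Ibaraki~\cite{NI}).
\end{itemize}

We say that $S\subseteq V(H)$ is \emph{well-linked} in $H$ if every separation $(L,R)$ of $H$ satisfies
\[
|L\cap R|\ge\min\{|L\cap S|,|R\cap S|\},
\]
and we call a separation \emph{tight} if equality holds. Adding edges to $H$ preserves well-linkedness. Our first lemma says that a cut is well-linked through a minimal side, and remains so when a suitable large part of that side is deleted.

\begin{lemma}\label{spare}
Let $B$ be a set of more than $2k^2$ vertices of a graph $G$. Suppose that $S=N(B)$ has $k-1$ vertices and that every nonempty proper subset of $B$ has at least $k$ neighbours. Then there is a set $W\subseteq B$ with $|W|\ge|B|/(16k^3)$ such that $S$ is well-linked in $G[(B\setminus W)\cup S]$.
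\end{lemma}

\begin{proof}
Put $s=k-1$. Adding all edges within $S$ to $G[B\cup S]$ gives a $k$-connected graph. Indeed, if deleting at most $s$ vertices left two or more components, then one of them would be a proper subset of $B$ with at most $s$ neighbours. Take a spanning subgraph of this graph as in (F3) and discard its edges within $S$. The result is a subgraph $F$ of $G$ with at most $2k|B|$ edges. By~\eqref{expand}, $|N_F(B)|\ge s$, and
\begin{equation}\label{Fexpand}
|N_F(X)|\ge k\quad\text{whenever }\emptyset\ne X\subsetneq B.
\end{equation}

The set $S$ is well-linked in $F$. Otherwise some separation $(L,R)$ has order less than both $|L\cap S|$ and $|R\cap S|$. Its separator is too small to contain $B$, so by symmetry we may assume that $B\setminus R\ne\emptyset$. The neighbours of this set lie in $(L\cap R)\cup(S\setminus R)$, which has fewer than $s$ vertices, a contradiction.

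Call a vertex of $B$ \emph{light} if its degree in $F$ is at most $8k$. At least half of the vertices of $B$ are light. Let $W$ be a maximal set of light vertices such that $S$ is well-linked in $H=F-W$; we may assume that $W\ne B$. From now on, separations and neighbours are taken in $H$ unless we say otherwise.

Call a vertex of $B\setminus W$ \emph{essential} if it lies in the separator of a tight separation. Every light $v\in B\setminus W$ is essential: by maximality $H-v$ has a separation violating well-linkedness, and adding $v$ to both of its sides gives a tight separation of $H$. It remains to bound the number of essential vertices. Define a \emph{piece} to be a nonempty set $X\subseteq B\setminus W$ with $|N(X)|\le s$. We make two observations about a piece $X$.

First, if $(L,R)$ is tight then each of $X\setminus R$ and $X\setminus L$ is either empty or a piece. To see this, put $C=L\cap R$ and consider the separation
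\[
(L\cup X\cup N(X),\;R\setminus X).
\]
Its sides contain $L\cap S$ and $R\cap S$ respectively, so its order is at least $|C|$. Its separator is $(C\setminus X)\cup(N(X)\setminus L)$, and hence $|N(X)\setminus L|\ge|C\cap X|$. The neighbours of $X\setminus R$ lie in $(N(X)\cap L)\cup(C\cap X)$, so there are at most $|N(X)|\le s$ of them. The argument for $X\setminus L$ is symmetric.

Second, suppose that no tight separation \emph{splits} $X$, meaning that none has both $X\setminus R$ and $X\setminus L$ nonempty. Then $X$ has at most $s^2$ essential vertices. For let $v\in X$ lie in the separator of a tight separation $(L,R)$, where we may assume that $X\subseteq R$. Some $z\in L\setminus R$ is adjacent to $v$, as otherwise $(L\setminus\{v\},R)$ would violate well-linkedness. Then $z\in N(X)$, and the neighbours of $z$ in $X$ all lie in $L\cap R$, which has at most $s$ vertices. Thus every essential vertex of $X$ is adjacent to a member of $N(X)$ having at most $s$ neighbours in $X$, and the bound follows.

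Let $e(X)$ be the number of essential vertices in $X$, and let $t(X)$ be the number of vertices of $X$ adjacent in $F$ to a vertex of $W$. We claim that every piece satisfies
\[
e(X)\le s(s+1)\max\{1,t(X)\}-s .
\]
If no tight separation splits $X$, this follows from the second observation. Otherwise the first observation divides $X$ into two smaller pieces $X_1$ and $X_2$ and at most $s$ further vertices. By~\eqref{Fexpand}, both $t(X_1)$ and $t(X_2)$ are positive, so induction gives
\[
e(X)\le e(X_1)+e(X_2)+s\le s(s+1)\bigl(t(X_1)+t(X_2)\bigr)-s,
\]
which proves the claim.

Applying the claim to the piece $B\setminus W$, we obtain
\[
|B|/2\le|W|+k(k-1)\max\{1,8k|W|\}.
\]
Since $|B|>2k^2$, the set $W$ is nonempty, and so $|B|/2\le8k^3|W|$.
\end{proof}

The second lemma concerns a $k$-connected graph. We cannot always delete $\ell$ vertices without creating small cuts, but we can keep these cuts away from one prescribed place.

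\begin{lemma}\label{safe}
Let $G'$ be a $k$-connected graph with vertex set $V$, and let $\nu\ge1$. Suppose that $U\subseteq Y\subseteq V$, where $|V\setminus Y|\ge k$ and $|U|\ge2k\nu+\ell$. Then there is a set $T\subseteq U$ of $\ell$ vertices such that every $Q\subseteq Y\setminus T$ with $|Y\setminus Q|\le\nu$ has at least $k$ neighbours in $G'-T$.
\end{lemma}

\begin{proof}
Call $Q\subseteq Y$ \emph{big} if $|Y\setminus Q|\le\nu$, and call $T\subseteq U$ \emph{safe} if every big set disjoint from $T$ has at least $k$ neighbours in $G'-T$. Big sets are nonempty, so the empty set is safe by~\eqref{expand}. It suffices to show that a safe set $T$ with $|T|<\ell$ can be enlarged by one vertex.

Suppose that it cannot, and let $H=G'-T$. For each $v\in U\setminus T$ there is a big set $Q_v\subseteq Y\setminus(T\cup\{v\})$ with fewer than $k$ neighbours in $H-v$. Because $T$ is safe, $N_H(Q_v)$ has exactly $k$ vertices, one of which is $v$.

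Form an auxiliary graph on $U\setminus T$ by joining distinct $u$ and $v$ when $u\notin Q_v$ or $v\notin Q_u$. Any $p$ of its vertices span at most $(\nu-1)p$ edges, so each of its nonempty subgraphs has a vertex of degree at most $2\nu-2$. It therefore has an independent set of size at least $|U\setminus T|/(2\nu-1)>k$. In other words, we can find distinct $v_0,\dots,v_k$ such that, writing $Q_i=Q_{v_i}$, we have $v_i\in Q_j$ whenever $i\ne j$.

Let $L_i=V(H)\setminus Q_i$ and $R_i=Q_i\cup N_H(Q_i)$, so that $(L_i,R_i)$ is a separation of $H$ of order $k$. Put
\[
L^j=L_0\cup\dots\cup L_j,\qquad R^j=R_0\cap\dots\cap R_j .
\]
For $j\ge1$, the separator of $(L^{j-1}\cap L_j,\,R^{j-1}\cup R_j)$ contains all neighbours in $H$ of the big set $(Q_0\cap\dots\cap Q_{j-1})\cup Q_j$, and so it has at least $k$ vertices. By (F1), the order of $(L^j,R^j)$ is at most that of $(L^{j-1},R^{j-1})$. Hence $(L^k,R^k)$ has order at most $k$. But its separator contains all of $v_0,\dots,v_k$, a contradiction.
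\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G'$ is $k$-connected and $G$ is not. Decreasing $k$ if necessary, we may assume that $s=\kappa(G)=k-1$. Set $\gamma=1/(400k^4)$. As $\ln(3200k^4)\le9k$, the hypothesis of Theorem~\ref{lopsided} holds, and in particular $\ell\le\gamma n/2$.

By~\eqref{expand}, no connected set of at most $(1/2-\gamma)n$ vertices of $G'$ has fewer than $k$ neighbours, and by Theorem~\ref{lopsided} the same is true of $G$. Passing to a component of $G[X]$, we see that
\begin{equation}\label{half}
\text{if $X\ne\emptyset$ and $|N_G(X)|\le s$ then $|X|>(1/2-\gamma)n$.}
\end{equation}

Let $V=V(G)$. Choose a minimal nonempty set $B$ such that $S=N_G(B)$ has at most $s$ vertices and $A=V\setminus(B\cup S)$ is nonempty. Then $|S|=s$, and every nonempty proper subset of $B$ has at least $k$ neighbours. By~\eqref{half}, the sizes of $A$ and $B$ both lie strictly between $(1/2-\gamma)n$ and $(1/2+\gamma)n$.

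Let $A_0$ be a minimal nonempty subset of $A$ with at most $s$ neighbours in $G$. We claim that
\begin{equation}\label{core}
\text{if $\emptyset\ne X\subseteq A$ and $|N_G(X)|\le s$ then $A_0\subseteq X$.}
\end{equation}
Indeed, \eqref{half} shows that $X$ and $A_0$ each contain more than half of $A$, so they meet. The neighbours of $X\cup A_0$ separate it from $B$, so there are at least $s$ of them. Thus (F2) gives $|N_G(X\cap A_0)|\le s$, and the claim follows from the minimality of $A_0$.

Take $W\subseteq B$ as in Lemma~\ref{spare}. Since $|B|\ge n/3$,
\[
|W|\ge\frac{n}{48k^3}\ge7k\gamma n\ge6k\gamma n+2\ell .
\]
Choose $T_0\subseteq W$ with $|T_0|=\ell$. The card $G-T_0$ is also a card of $G'$, so we may label the vertices of $G'$ by $V$ in such a way that $G'-T_0=G-T_0$. In particular, $G'-W=G-W$. Now apply Lemma~\ref{safe} to $G'$ with
\[
Y=V\setminus A_0,\qquad U=W\setminus T_0,\qquad \nu=3\gamma n,
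\]
and let $T\subseteq W$ be the resulting set of $\ell$ vertices.

The card $G'-T$ is isomorphic to a card of $G$. Transferring the partition $A,S,B$ along this isomorphism, we obtain a partition $P,C,Q$ of $V\setminus T$ such that $|C|\le s$, no edge of $G'$ joins $P$ to $Q$, and both $P$ and $Q$ have more than $(1/2-\gamma)n-\ell$ vertices. The pair $(P\cup C,Q\cup C)$ restricts to a separation of $G[(B\setminus W)\cup S]$, in which $S$ is well-linked. Its separator there lies in $C\setminus A$, so, exchanging $P$ and $Q$ if necessary, we have
\[
|C\setminus A|\ge|S\setminus Q| .
\]
The graphs $G$ and $G'$ agree on $A\cup S$, and all neighbours of $A$ in $G$ lie in $S$. Therefore
\[
N_G(A\cap P)\subseteq(C\cap A)\cup(S\setminus Q),
\]
and this set has at most $|C|\le s$ vertices.

By~\eqref{core}, either $A\cap P=\emptyset$ or $A_0\subseteq P$. In the first case $P\subseteq Y$, and in the second $Q\subseteq Y$. As $|Y|<(1/2+\gamma)n$, the set in question omits fewer than $2\gamma n+\ell\le\nu$ vertices of $Y$. Its neighbours in $G'-T$ all lie in $C$, so there are fewer than $k$ of them, contrary to the choice of $T$.
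\end{proof}

\section{Other parameters}\label{sec-other}

For the matching number, nothing is needed beyond the classical device of expressing counts of disconnected subgraphs through counts of connected ones. This goes back to Whitney~\cite{Whitney}, and the following is implicit in Godsil's work on the matching polynomial~\cite{Godsil}.

\begin{proposition}\label{matching}
If $n\ge2\ell+1$ then the $(n-\ell)$-deck determines the number of matchings of each size in a graph of order $n$, and hence its matching number.
\end{proposition}

\begin{proof}
Fix $j\le n/2$. For a graph $J$, let $h(J)$ be the number of maps from $V(J)$ to $E(G)$ which send adjacent vertices to intersecting (possibly equal) edges. By inclusion--exclusion, the number of ordered matchings with $j$ edges is $\sum_J(-1)^{|E(J)|}h(J)$, summed over all graphs $J$ on $\{1,\dots,j\}$. The function $h$ is multiplicative over components. If $J$ is connected and has at most $j$ vertices, then the image of each map counted by $h(J)$ covers at most $j+1\le n-\ell$ vertices, so Lemma~\ref{kelly} determines $h(J)$.
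\end{proof}

This threshold is exact for even $\ell$, since then $P_{2\ell}$ has a perfect matching and $C_{\ell+1}+P_{\ell-1}$ does not.

Boundary polynomials also apply to other forms of decomposition. A \emph{module} is a set $M$ of vertices such that each vertex outside $M$ is adjacent to all or to none of $M$. A graph of order $n\ge4$ is \emph{prime} if it has no module with $2\le|M|<n$. Ille~\cite{Ille} proved that the primality of a large graph can be recognised from its ordinary deck, and this too extends to small cards.

\begin{proposition}\label{prime}
If $n\ge50\ell$ then the $(n-\ell)$-deck determines whether a graph of order $n$ is prime.
\end{proposition}

\begin{proof}
Suppose that $G$ and $G'$ have the same deck, that $G'$ is prime, and that $G$ has a module $M$ with $2\le|M|<n$. Schmerl and Trotter~\cite{ST} proved that every prime graph of order $p\ge7$ has a prime induced subgraph of order $p-2$. Hence $G'$ has a prime induced subgraph of order $n-\ell$ or $n-\ell-1$, and by Lemma~\ref{kelly} so does $G$, say on the set $Z$. As $M\cap Z$ is a module of $G[Z]$, either $|M\cap Z|\le1$ or $Z\subseteq M$.

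In the first case let $m=|M|\le\ell+2$. Select all marked sets $(X,\emptyset)$ with $|X|=m$, taking as boundary the outside vertices with both a neighbour and a non-neighbour in $X$. In the second case let $m=n-|M|\le\ell+1$. Select all marked sets $(X,X_0)$ with $|X|=m$, taking as boundary the outside vertices whose set of neighbours in $X$ is not $X_0$.

In both cases $m\le3\ell$ and $P_G(0)>0=P_{G'}(0)$. At most $2^m\binom nm$ marked sets are selected in each graph, so Lemma~\ref{large} with $\varepsilon=1/2$ gives
\[
(3/2)^{n-4\ell}8^{-\ell}\le2^{m+1}\binom nm\le16^\ell\left(\frac{en}{3\ell}\right)^{3\ell}.
\]
With $t=n/\ell$ this reads $(3/2)^{t-4}\le128(et/3)^3$, which is false for $t\ge50$.
\end{proof}

The thresholds in Theorem~\ref{connectedness} and Propositions~\ref{matching} and~\ref{prime} are all linear in $\ell$, whereas that in Corollary~\ref{kappa} is only polynomial. We do not know whether it can be made linear. By Theorem~\ref{lopsided}, any obstacle would have to come from graphs in which every minimum cut is close to a bisection.

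\end{document}
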